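\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\begin{document}

\title{\bf A Short Proof of the Emergence of a Giant Component in Site Percolation on the Hamming Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keep each integer point of an $a_1n\times\cdots\times a_dn$ box independently with probability $\lambda/n$, and join two kept points if they differ in exactly one coordinate. Sivakoff found a constant $\lambda_c$ below which all components a.a.s.\ have $O(\log n)$ vertices, and above which one component holds an explicit positive fraction of the kept points while all others have $O(\log n)$ vertices. We give a short proof of this theorem for all $d\geq2$ and all $a_1,\ldots,a_d>0$. It rests on the fact that a path making one move in each coordinate direction can end almost anywhere in the box. This gives a single sprinkling lemma, from which the existence of the giant component, its uniqueness, and the logarithmic bound on the other components all follow.
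\end{abstract}

\section{Introduction}

The classical example of a phase transition in a finite random graph is due to Erd\H{o}s and R\'enyi~\cite{ER}. If each edge of the complete graph on $n$ vertices is kept with probability $\lambda/n$, then the order of the largest component is a.a.s.\ logarithmic for $\lambda<1$ and linear for $\lambda>1$. Here a.a.s.\ (asymptotically almost surely) means with probability tending to $1$ as $n\to\infty$. Analogous results hold on the hypercube, whether one retains random edges~\cite{AKS} or random sites~\cite{BKL}. In each of these models the transition occurs when the retention probability is about the reciprocal of the degree.

Sivakoff~\cite{Siv}, motivated by fitness landscapes in evolutionary biology, showed that random site subgraphs of the Hamming torus do not follow this rule. Fix $d\geq2$ and $a_1,\ldots,a_d>0$, and put $n_i=\lfloor a_in\rfloor$. The \emph{Hamming torus} has vertex set
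\[
V=\{1,\ldots,n_1\}\times\cdots\times\{1,\ldots,n_d\},
\]
and two vertices are adjacent if they differ in exactly one coordinate. We identify a subset of $V$ with the subgraph it induces, and call it \emph{$p$-random} if it contains each vertex independently with probability $p$. Throughout, $G_p$ is a $p$-random set with $p=\lambda/n$, its vertices are called \emph{occupied}, and $b_i=\lambda a_i$.

The neighborhood of an occupied vertex resembles the following branching process. The ancestor has a Poisson$(b_j)$ number of children of type $j$, independently for $j=1,\ldots,d$. An individual of type $i$ reproduces in the same way, except that it has no children of type $i$. Let $q$ be the extinction probability. The matrix $\vect M_\lambda$ of offspring means has entries
\[
(\vect M_\lambda)_{ij}=\begin{cases}\lambda a_j & i\neq j,\\ 0& i=j,\end{cases}
\]
and we let $\lambda_c$ be the unique positive root of $\det(\vect M_\lambda-\vect I)$. Our purpose is to give a short proof of the main result of~\cite{Siv}, which consists of the next two theorems.

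\begin{thm}\label{thma}
For fixed $\lambda<\lambda_c$, a.a.s.\ every component of $G_p$ has $O(\log n)$ vertices.
\end{thm}

\begin{thm}\label{thmb}
For fixed $\lambda>\lambda_c$ we have $q<1$, and a.a.s.\ one component of $G_p$ has
\[
(1-q)\,\lambda\Big(\prod_i a_i\Big)n^{d-1}+o(n^{d-1})
\]
vertices, while every other component has $O(\log n)$ vertices.
\end{thm}

\noindent The definition of $\lambda_c$ will be used only through the following lemma.

\begin{lem}\label{sigmaLemma}
Let $\sigma=\sum_i b_i/(1+b_i)$. Then $\det(\vect I-\vect M_\lambda)=(1-\sigma)\prod_i(1+b_i)$. Consequently $\lambda_c$ is well defined, and $\sigma-1$ has the same sign as $\lambda-\lambda_c$.
\end{lem}

The obstacle in Theorem~\ref{thmb} is that the giant component has order $n^{d-1}$, whereas the comparison with a branching process is automatic only for $o(n)$ steps. In~\cite{Siv} clusters are grown to size $n^{d-4/3}$, which requires an inductive bound on their intersections with coordinate planes. They are then merged by projection estimates, separately for $d=2$, $d=3$ and $d\geq4$. The same obstacle arises for high-order components of random hypergraphs and simplicial complexes. There, the short proof of Cooley, Kang and Koch~\cite{CKK} and the recent work of Dhara and Kang~\cite{DK} also control how a long exploration is spread out. The general theorems on site percolation of Diskin, Krivelevich and Markbreit~\cite{DKM} concern graphs whose threshold is the reciprocal of the degree. They do not give Theorem~\ref{thmb}, since $\lambda_c>1/\sum_i a_i$ by Lemma~\ref{sigmaLemma}.

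The earlier argument closest to ours is that of Bollob\'as and Riordan for clique percolation~\cite{BR}. They build a giant component by sprinkling repeatedly, each round giving a large component a good chance of joining another. Section~\ref{section_merge} follows that scheme; the halving argument in it is familiar from Bor\r{u}vka's spanning tree algorithm, and see also~\cite{BT}. Sprinkling itself goes back to~\cite{ER,AKS}, and its use to attach components of logarithmic size to an existing giant appears, for instance, in~\cite{Kri}. The branching process, and the use of an exponential supermartingale below the threshold, come from~\cite{Siv}. Our contribution is Lemma~\ref{hitLemma}. It applies to an arbitrary configuration and has an exponentially small failure probability, so it serves both to create the giant component and to bound all the others. As a result we need no information on the shape of a cluster, we use the branching process only up to size $n^{1/3}$, and all dimensions are treated alike.

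In Section~\ref{section_subcritical} we prove Lemma~\ref{sigmaLemma} and Theorem~\ref{thma}. Theorem~\ref{thmb} is proved in Section~\ref{section_supercritical}: we establish the sprinkling lemma in Section~\ref{section_hit}, count the vertices in components of size at least $n^{1/3}$ in Section~\ref{section_count}, merge a positive fraction of them in Section~\ref{section_merge}, and finish with one more sprinkling in Section~\ref{section_size}. The separate results of~\cite{Siv} on connectivity, for $p$ of order $(\log n)/n$, are not considered here. We always assume that $n$ is large, and constants may depend on $d$, $a_1,\ldots,a_d$ and $\lambda$.

\section{Subcritical behavior}\label{section_subcritical}

We first locate the critical value.

\begin{proof}[Proof of Lemma~\ref{sigmaLemma}]
We have $\vect I-\vect M_\lambda=\vect D-\vect 1\vect b^{T}$, where $\vect D$ is diagonal with entries $1+b_i$ and $\vect 1$ is the all-ones vector. The determinant of this rank one perturbation is $(1-\vect b^T\vect D^{-1}\vect 1)\det\vect D=(1-\sigma)\det\vect D$. As $\lambda$ runs over $(0,\infty)$, $\sigma$ increases strictly from $0$ to $d\geq2$.
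\end{proof}

A \emph{line in direction $i$} is a set of $n_i$ vertices obtained by fixing all coordinates but the $i^{\text{th}}$. Each vertex lies on $d$ lines, and two lines share at most one vertex. We write $L(S)$ for the number of lines that meet $S\subseteq V$. A line is a clique, so it meets at most one component of $S$.

The component $C_v$ of an occupied vertex $v$ can be explored one line at a time.
\begin{enumerate}
\item Initially $v$ is \emph{found}, all other vertices are \emph{unseen}, and no line has been examined.
\item A line is \emph{available} if it contains a found vertex and has not been examined. Choose an available line, using only what has been seen so far. If there is none, stop.
\item \emph{Examine} this line by looking at all of its unseen vertices. The occupied ones become found, and their \emph{type} is the direction of the line. Return to step 2.
\end{enumerate}
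At the end the found vertices form $C_v$, and exactly $L(C_v)$ lines have been examined. Fix any rule for step 2. Let $m_i$ be the number of vertices of type $i$, and $L_i$ the number of examined lines in direction $i$. These $L_i$ lines are disjoint, and each contains a vertex that was found before the line was examined and so is not of type $i$. Hence
\begin{equation}\label{counts}
\sum_i m_i=\abs{C_v}-1\qquad\text{and}\qquad L_i\leq\abs{C_v}-m_i .
\end{equation}

\begin{prop}\label{propa}
Fix $\lambda>0$ and $\theta_1,\ldots,\theta_d\in[0,1]$. A.a.s.\ the exploration from every vertex of $G_p$ satisfies
\begin{equation}\label{basic}
\sum_i\theta_im_i\ \leq\ \sum_i b_i\theta_i(1+\theta_i)L_i+d\log n .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{propa}]
Condition on $v$ being occupied. Given the past, the number $\xi$ of vertices found on examining a line in direction $i$ is binomial with at most $a_in$ trials, so
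\[
\E e^{\theta_i\xi}\leq\exp\big[b_i(e^{\theta_i}-1)\big]\leq\exp\big[b_i\theta_i(1+\theta_i)\big].
\]
The running product of the factors $\exp[\theta_i\xi-b_i\theta_i(1+\theta_i)]$ is therefore a supermartingale. The number of steps is bounded, so its final value $\exp\sum_i[\theta_im_i-b_i\theta_i(1+\theta_i)L_i]$ has mean at most $1$. By Markov's inequality, (\ref{basic}) fails with probability at most $n^{-d}$. The expected number of occupied vertices at which it fails is at most $p\abs Vn^{-d}=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Since $\sigma<1$, there is $t\in(0,1]$ with $(1+t)\sigma<1$. Take $\theta_i=t/(1+b_i)$, so that $\theta_i\leq t$ and $\sum_ib_i\theta_i=t\sigma$. By (\ref{counts}), the right side of (\ref{basic}) is at most $t(1+t)\sigma\abs{C_v}-\sum_ib_i\theta_im_i+d\log n$. Thus a.a.s.\ every occupied $v$ satisfies
\[
t(\abs{C_v}-1)=\sum_i(1+b_i)\theta_im_i\leq t(1+t)\sigma\abs{C_v}+d\log n,
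\]
which gives $\abs{C_v}=O(\log n)$.
\end{proof}

Taking all $\theta_i=1$ instead lets us pass between vertices and lines. For any fixed $\lambda>0$, with $B=1+2\max_ib_i$, we get that a.a.s.
\begin{equation}\label{convert}
\abs C\leq B\,L(C)+d\log n\qquad\text{for every component $C$ of $G_p$.}
\end{equation}

\section{Supercritical behavior}\label{section_supercritical}

Suppose that $\lambda>\lambda_c$. We begin by checking that $q<1$. Let $q_i$ be the extinction probability starting from one individual of type $i$. The vector $(q_1,\ldots,q_d)$ is the limit of the iterates at $\vect 0$ of the offspring generating function $\vect f$ (see~\cite[Chapter V]{AN}), where
\[
f_i(\vect x)=\exp\Big[-\sum_{j\neq i}b_j(1-x_j)\Big],\qquad \vect x\in[0,1]^d .
\]
It is a fixed point of $\vect f$, so $q=\exp[-\sum_jb_j(1-q_j)]=(\prod_iq_i)^{1/(d-1)}$, which is the formula for $q$ given in~\cite{Siv}. Put $x_i=1-t/(1+b_i)$. Since $\sigma>1$, for small $t>0$ and every $i$ we have
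\[
f_i(\vect x)=\exp\Big[-t\Big(\sigma-1+\frac1{1+b_i}\Big)\Big]=x_i-t(\sigma-1)+O(t^2)<x_i .
\]
As $\vect f$ is increasing, its iterates at $\vect 0$ stay below $\vect x$. Hence $q_i\leq x_i<1$, and $q<1$.

\subsection{Reaching a Fixed Set by Sprinkling}\label{section_hit}

There are $\Theta(n^{d-1})$ lines in all. We show that if a set meets a positive fraction of them, then after sprinkling only small components can avoid it.

\begin{lem}\label{hitLemma}
For every $\delta>0$ there are $c>0$ and $n_0$ such that the following holds for $n\geq n_0$. Let $T\subseteq S\subseteq V$ be deterministic sets with $L(T)\geq\delta n^{d-1}$. Let $0<\epsilon\leq1$, let $k\leq\sqrt n$ be a positive integer, and let $R$ be $(\epsilon/n)$-random. Then, with probability at least $1-\abs V\exp(-c\epsilon^dk)$, every component $C$ of $S\cup R$ with $L(C)\geq dk$ intersects $T$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{hitLemma}]
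Let $U$ be the union of the lines that meet $T$. Then $\abs U\geq L(T)\min_in_i/d\geq2\gamma n^d$ for some constant $\gamma=\gamma(\delta)>0$. Any component of $S\cup R$ that intersects $U$ also intersects $T$.

Fix $v$, condition on $v\in S\cup R$, and explore the component $C_v$ of $S\cup R$. When we look at a vertex we reveal whether it is in $R$, even if it belongs to $S$. At all times, the unseen vertices are in $R$ independently with probability $\epsilon/n$.

We arrange the exploration as a sequence of \emph{attempts}. An attempt starts by examining any available line, say in direction $i$. If exactly one of its unseen vertices is in $R$, we call this vertex $y_1$ and examine next the line through $y_1$ in direction $i+1$ (mod $d$). That line is available, because $y_1$ was unseen and so lay on no previously examined line. If exactly one of its unseen vertices is in $R$, we call it $y_2$, turn to direction $i+2$, and so on. The attempt ends when a line fails to give exactly one such vertex, or when $y_d$ has been found. It \emph{succeeds} if it finds $y_d$ and $y_d\in U$.

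Condition on the history before one of the first $k$ attempts, and on its first line. Call a sequence $(y_1,\ldots,y_d)$ that the attempt could produce a \emph{route}. Given $y_1,\ldots,y_{r-1}$, the $r^{\text{th}}$ line and its set of unseen vertices are determined, and $y_r$ can be any of these vertices. Fewer than $dk$ lines have been examined before this one, so at most $dk$ of its vertices, counting $v$, have been seen. Each direction is used once, so the number of routes is at least
\[
\prod_j(n_j-dk)=\abs V-O(n^{d-1/2}).
\]
A route is determined by its endpoint: $y_r$ agrees with $y_d$ in coordinates $i,\ldots,i+r-1$, and with the first line in the others. So all but $O(n^{d-1/2})$ vertices are endpoints of routes, and at least $\gamma n^d$ routes end in $U$. The attempt produces any given route with probability at least
\[
\Big(\frac\epsilon n\Big)^d\Big(1-\frac1n\Big)^{n_1+\cdots+n_d}\geq\Big(\frac\epsilon n\Big)^d4^{-(a_1+\cdots+a_d)},
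\]
and these events are disjoint. It therefore succeeds with conditional probability at least $c\epsilon^d$, where $c=\gamma4^{-(a_1+\cdots+a_d)}$.

An attempt examines at most $d$ lines. So if $L(C_v)\geq dk$ and $C_v\cap T=\emptyset$, then at least $k$ attempts are made and the first $k$ all fail. This has probability at most $(1-c\epsilon^d)^k$. A union bound over $v$ completes the proof.
\end{proof}

\subsection{Counting the Vertices in Large Clusters}\label{section_count}

Call a component \emph{large} if it has at least $s=\lceil n^{1/3}\rceil$ vertices.

\begin{lem}\label{countLemma}
If $X$ is the number of vertices in large components of $G_p$, then $X/(p\abs V)\to1-q$ in probability.
\end{lem}

We use two standard inequalities. The total variation distance between Binomial$(N,p)$ and Poisson$(b)$ is at most $Np^2+\abs{Np-b}$ (see~\cite{BHJ}). The Efron--Stein inequality~\cite[Theorem 3.1]{BLM} states that, for any real function $g$ of subsets of $V$,
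\begin{equation}\label{ES}
\Var g(G_p)\leq p(1-p)\sum_{v\in V}\E\Big[\big(g(G_p\cup\{v\})-g(G_p\setminus\{v\})\big)^2\Big].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{countLemma}]
Explore from an occupied vertex $v$, stopping early once at least $s$ vertices have been found. Before each step fewer than $ds$ lines contain a found vertex, so there are at most $ds$ steps. Suppose that the next line has direction $j$, and call a vertex on it \emph{clean} if none of its other $d-1$ lines contains a found vertex. Clean vertices are unseen, and all but at most $ds$ vertices of the line are clean. Given the past, the step thus finds only clean vertices with probability $1-O(s/n)$, and the number of clean vertices it finds is within total variation distance $O(s/n)$ of Poisson$(b_j)$.

Each clean vertex found makes $d-1$ new lines of its own available, one in each direction other than $j$. We can therefore couple the exploration with the branching process, matching the examination of a line in direction $j$ with the birth of the type $j$ children of the corresponding individual. The coupling fails with probability $O(s^2/n)=o(1)$. Writing $Z$ for the total population of the branching process, we obtain
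\[
\frac{\E X}{p\abs V}=\Prob\big(\abs{C_v}\geq s\ \big|\ v\in G_p\big)=\Prob(Z\geq s)+o(1)\longrightarrow1-q .
\]

A newly added vertex is adjacent to at most $d$ components, so it changes $X$ by at most $d(s-1)+1\leq ds$. By (\ref{ES}), $\Var X\leq p\abs Vd^2s^2$. This is $o((p\abs V)^2)$, because $p\abs V=\Theta(n^{d-1})$ and $s^2=o(n)$. The lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Merging Large Clusters}\label{section_merge}

\begin{lem}\label{mergeLemma}
For every $\lambda>\lambda_c$ there is $\delta>0$ such that a.a.s.\ some component of $G_p$ meets at least $\delta n^{d-1}$ lines.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{mergeLemma}]
Fix $\epsilon\in(0,1]$ with $\lambda-\epsilon>\lambda_c$, and put $J=\lfloor\log_2\abs V\rfloor+1$ and $k=\lfloor n^{1/4}\rfloor$. Take independent sets $S_0,R_1,\ldots,R_J$, where $S_0$ is $\frac{\lambda-\epsilon}n$-random and each $R_j$ is $\frac\epsilon{Jn}$-random, and let $S_j=S_{j-1}\cup R_j$. Then $S_J$ is $p'$-random for some $p'\leq p$. The desired property is preserved by adding vertices, so it suffices to prove it for $S_J$.

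Let $W$ be the union of the large components of $S_0$. By (\ref{convert}), a.a.s.\ each such component $C$ has $L(C)\geq\abs C/(2B)\geq dk$. No line meets two of them, so by Lemma~\ref{countLemma}, applied at $\lambda-\epsilon$, there is a constant $\delta>0$ such that a.a.s.
\[
L(W)\geq\abs W/(2B)\geq2\delta n^{d-1}.
\]
Condition on an $S_0$ with these properties, and let $N_j$ be the number of components of $S_j$ that intersect $W$.

Suppose that $S_{j-1}$ has been revealed, and that all of its components meet fewer than $\delta n^{d-1}$ lines. If a component $C$ of $S_{j-1}$ intersects $W$, then
\[
L(C)\geq dk\qquad\text{and}\qquad L(W\setminus C)\geq L(W)-L(C)\geq\delta n^{d-1}.
\]
For each such $C$, apply Lemma~\ref{hitLemma} with $S=S_{j-1}$, $T=W\setminus C$ and $R=R_j$. Outside an event of probability at most
\[
\eta=\abs V^2\exp\big[-c(\epsilon/J)^dk\big],
\]
each of these components is joined in $S_j$ to another of them, and so $N_j\leq N_{j-1}/2$.

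This halving cannot occur in all $J$ rounds, because $N_0\leq\abs V<2^J$ and $N_J\geq1$. Hence the probability that all components of $S_J$ meet fewer than $\delta n^{d-1}$ lines is at most $J\eta$. Since $J=O(\log n)$, this tends to $0$.
\end{proof}

\subsection{The Sizes of the Two Largest Components}\label{section_size}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Fix $\epsilon\in(0,1]$ with $\lambda-\epsilon>\lambda_c$. Write $G_p=S\cup R$, where $R$ is $(\epsilon/n)$-random and $S$ is an independent $p'$-random set with $(1-p')(1-\epsilon/n)=1-p$. Then $p'\geq(\lambda-\epsilon)/n$. By Lemma~\ref{mergeLemma} and monotonicity, there is $\delta>0$ such that a.a.s.\ $S$ has a component $T$ with $L(T)\geq\delta n^{d-1}$. Let $C^*$ be the component of $G_p$ that contains $T$.

Given $S$, apply Lemma~\ref{hitLemma} with $k=\lceil(d+1)(\log n)/(c\epsilon^d)\rceil$. With probability $1-O(1/n)$, every component of $G_p$ that meets at least $dk$ lines intersects $T$, and is therefore $C^*$. Together with (\ref{convert}), this shows that a.a.s.\ every component other than $C^*$ has at most
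\[
Bdk+d\log n=O(\log n)
\]
vertices. In particular none of them is large, while $C^*$ is large because $\abs{C^*}\geq L(T)/d$. Thus a.a.s.\ $\abs{C^*}=X$, and Lemma~\ref{countLemma} gives
\[
\abs{C^*}=(1-q+o(1))\,p\abs V=(1-q)\,\lambda\Big(\prod_ia_i\Big)n^{d-1}+o(n^{d-1}).\qedhere
\]
\end{proof}

\end{document}
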